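\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cs}{\ensuremath{\mathrm{C}^\ast}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\y}{\mathbf{y}}
\newcommand{\id}{\mathrm{id}}
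\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,noitemsep}

\begin{document}

\title[Unitary regularity and coronas]{Automatic unitary regularity and coronas of stable \Cs-dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every strongly self-absorbing action $\gamma$ of a second-countable, locally compact group is unitarily regular, which answers a question of Szab\'o.
The theorem of Li, Pagliero and Szab\'o that coronas of $\gamma$-absorbing actions are $\gamma$-saturated therefore holds for all such $\gamma$.
We also prove the converse for every action on a stable algebra, without assuming that the action absorbs the trivial action on the compact operators.
Thus an action on a separable stable \Cs-algebra is $\gamma$-absorbing if and only if its corona is $\gamma$-saturated.
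\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Tensorial absorption of a strongly self-absorbing \Cs-algebra $\D$ \cite{TW07} leaves a trace in the corona $\Q(A)=\M(A)/A$.
Building on \cite{Far23}, Farah and Szab\'o \cite{FS24} showed that for separable, non-unital, $\D$-stable $A$, the relative commutant of every separable subalgebra of $\Q(A)$ contains a unital copy of $\D$.
They also showed that this property characterizes $\D$-stability when $A$ is stable.

Li, Pagliero and Szab\'o \cite{LPS25} took up the same question for a strongly self-absorbing action $\gamma:G\curvearrowright\D$ of a locally compact group.
They call the corona \emph{$\gamma$-saturated} if these copies of $\D$ can be chosen equivariantly.
They proved that the corona of a $\gamma$-absorbing action is $\gamma$-saturated provided that $\gamma$ is \emph{unitarily regular}, and they obtained the converse for actions of the form $\id_\K\otimes\beta$.
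Our main result removes both of these conditions on the dynamics.
It combines Corollary~\ref{cor:consequences} and Theorem~\ref{thm:converse}.

\begin{maintheorem}\label{thm:A}
Let $\alpha:G\curvearrowright A$ be an action on a $\sigma$-unital, non-unital \Cs-algebra, and let $\gamma:G\curvearrowright\D$ be any strongly self-absorbing action.
If $\alpha$ is separably $\gamma$-stable, then $(\Q(A),\alpha)$ is $\gamma$-saturated.
If the \Cs-algebra $A$ is stable, then the converse holds.
In particular, for separable stable $A$,
\[
\alpha\text{ is $\gamma$-absorbing}\quad\Longleftrightarrow\quad(\Q(A),\alpha)\text{ is $\gamma$-saturated}.
\]
\end{maintheorem}

Some condition on $A$ is needed for the converse even when $G$ is trivial; see Remark~\ref{rem:limits}.

Unitary regularity asks that commutators of almost invariant unitaries be connected to the unit through almost invariant unitaries.
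Szab\'o introduced it in \cite{Sza18b}, proved that it is equivalent to the permanence of $\gamma$-absorption under extensions, and asked whether it is automatic.
The question is recorded as open in \cite{LPS25}.
The general sufficient condition available so far has been equivariant $\Z$-stability.
This holds for the trivial group by Winter's theorem \cite{Win11}, and for discrete groups under amenability assumptions; see \cite{GH18} and the recent article \cite{Gar26}.
However, it already fails for some strongly self-absorbing circle actions on UHF algebras \cite{Sza18b}.
We answer the question in full in Theorem~\ref{thm:regular}.

\begin{maintheorem}\label{thm:B}
Every strongly self-absorbing action of a second-countable, locally compact group is unitarily regular.
\end{maintheorem}

From Winter's argument we borrow the idea of using many commuting order zero maps and comparing the small remainder with the rest.
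The relevant fixed point algebra need not be simple and may have characters, so the remainder need not be small.
It is small inside the commutator ideal, however.
This suffices to make the group of homotopy classes of unitaries nilpotent, and the presence of commuting conjugates then makes it abelian.

The converse in Theorem~\ref{thm:A} poses a different problem.
An action on a stable algebra is cocycle conjugate to one of the form $\id_\K\otimes\beta$, and for discrete groups this reduces the statement to \cite{LPS25}.
For other groups the cocycle is only strictly continuous, and its values need not lie in any separable subalgebra of the corona.
The property~(T) method of \cite{Far23,FS24}, which we use, still produces central copies of $\D$, but the action on them may be discontinuous.
We average these copies over the group.
We then show that the failure of multiplicativity lies in an ideal of the sequence algebra on which $\gamma$-absorption holds for a separate reason.
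Theorem~\ref{thm:B} allows us to join the ideal and the quotient.

\section{Preliminaries on strongly self-absorbing actions}

\begin{notation}
We fix a second-countable, locally compact group $G$ with a left Haar measure.
An action $\alpha:G\curvearrowright A$ is point-norm continuous.
We also write $\alpha$ for the possibly discontinuous actions induced on $\M(A)$, $\Q(A)$, $\ell^\infty(A)$ and $A_\infty=\ell^\infty(A)/c_0(A)$.
The elements with norm-continuous orbit maps form subalgebras $\M(A)_\alpha$, $\Q(A)_\alpha$, $\ell^\infty_\alpha(A)$ and $A_{\infty,\alpha}$.
A bounded set $Z\subseteq\M(A)$ is \emph{equicontinuous} if $\sup_{z\in Z}\|\alpha_g(z)-z\|\to0$ as $g\to1$.

For $f\in L^1(G)$ and $a\in A$ put $\alpha_f(a)=\int f(g)\alpha_g(a)\,dg$.
The map $\alpha_f$ sends bounded sets to equicontinuous sets.
We write $|x|^2=x^*x$.
A c.p.c.\ map $\mu$ on a unital algebra has order zero exactly when $\mu(d)\mu(d')=\mu(1)\mu(dd')$ for all $d,d'$, and then $\mu(1)$ commutes with its range \cite{WZ09}.
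\end{notation}

We use two standard results throughout.
By Brown's theorem \cite[Theorem 2]{Bro00}, if an action is continuous on an invariant ideal, then every lift of a continuous element of the quotient is continuous.
Thus lifts of elements of $\Q(A)_\alpha$ lie in $\M(A)_\alpha$, and $A_{\infty,\alpha}=\ell^\infty_\alpha(A)/c_0(A)$.
In particular, estimates in $A_{\infty,\alpha}$ hold for representing sequences uniformly on compact subsets of $G$.

By Kasparov's lemma \cite[Lemma 1.4]{Kas88}, a $\sigma$-unital algebra with an action has an approximate unit $(u_n)$ with $u_{n+1}u_n=u_n$ that is asymptotically invariant, uniformly on compact sets, and quasicentral for a given separable set of multipliers.

\begin{definition}[see \cite{Sza21,Sza18b,LPS25}]
Let $\gamma:G\curvearrowright\D$ be an action on a separable unital \Cs-algebra.
\begin{enumerate}
\item $\gamma$ is \emph{strongly self-absorbing} if there are a cocycle conjugacy $(\f,\mathbf u)$ from $\gamma$ to $\gamma\otimes\gamma$ and unitaries $v_n\in\D\otimes\D$ such that $v_n(d\otimes1)v_n^*\to\f(d)$ for all $d$, and $v_n(\gamma\otimes\gamma)_g(v_n)^*\to\mathbf u_g$ uniformly on compact sets.
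(In \cite{Sza18a,Sza18b,Sza17} such actions are called semi-strongly self-absorbing.)
\item $\gamma$ is \emph{unitarily regular} if for all compact $K\subseteq G$ and $\e>0$ there is $\delta>0$ with the following property.
If unitaries $u,v\in\D$ are moved by at most $\delta$ under each $\gamma_g$, $g\in K$, then $uvu^*v^*$ is connected to $1$ by a path of unitaries that are moved by at most $\e$ under each $\gamma_g$, $g\in K$.
\item An action $\alpha:G\curvearrowright A$ is \emph{$\gamma$-absorbing} if it is cocycle conjugate to $\alpha\otimes\gamma$.
It is \emph{separably $\gamma$-stable} if every separable subalgebra of $A$ lies in a separable invariant subalgebra on which $\alpha$ is $\gamma$-absorbing.
\item $(\Q(A),\alpha)$ is \emph{$\gamma$-saturated} if for every separable subalgebra $C\subseteq\Q(A)$ there is a unital equivariant embedding $\D\to\Q(A)$ whose range commutes with $C$.
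\end{enumerate}
\end{definition}

From now on $\gamma:G\curvearrowright\D$ is strongly self-absorbing, so $\D$ is simple and nuclear.
Let
\[
\D^{(2)}=\{f\in C([0,1],\D\otimes\D)\mid f(0)\in\D\otimes1,\ f(1)\in1\otimes\D\},
\]
with the fiberwise action $\gamma^{(2)}$.
This is the universal unital \Cs-algebra generated by two c.p.c.\ order zero maps on $\D$ with commuting ranges whose values at $1$ add up to $1$, and these two maps are equivariant; see \cite[Remark 1.8]{LPS25}.

\begin{theorem}[{see \cite[Theorems 4.6, 4.7]{Sza18a}, \cite[Theorem 5.9]{Sza18b} and \cite[Theorem 1.5]{LPS25}}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item There are unitaries $v_n\in\D\otimes\D$, asymptotically invariant uniformly on compact sets, with $v_n(d\otimes1)v_n^*\to1\otimes d$ for all $d\in\D$.
\item For every separable invariant $B\subseteq\D_{\infty,\gamma}$ there is a unital equivariant $*$-homomorphism $\D\to\D_{\infty,\gamma}\cap B'$.
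\item An action on a separable algebra $B$ is $\gamma$-absorbing if and only if there is a unital equivariant $*$-homomorphism $\D\to(B_\infty\cap B')/(B_\infty\cap B^\perp)$.
If $B$ is unital and these conditions hold, then there are unital $*$-homomorphisms $\D\to B$ that are asymptotically equivariant, uniformly on compact sets.
\item $\gamma$ is unitarily regular if and only if $\gamma^{(2)}$ is $\gamma$-absorbing, if and only if the separable $\gamma$-absorbing systems are closed under equivariant extensions.
\end{enumerate}
\end{theorem}

Part (ii) follows from the case $B=\D$ by the usual reindexation.
The following is the result on which we build.

\begin{theorem}[{see \cite[Theorem 3.3, Corollary 3.5]{LPS25}}]\label{thm:LPS}
Suppose that $\gamma$ is unitarily regular, and let $\alpha$ be a separably $\gamma$-stable action on a $\sigma$-unital, non-unital \Cs-algebra $A$.
Then $(\Q(A),\alpha)$ is $\gamma$-saturated.
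Moreover, for separable $C\subseteq\Q(A)$, any two unital equivariant embeddings of $\D$ that commute with $C$ are conjugate by an invariant unitary in $\Q(A)\cap C'$.
\end{theorem}

\section{Automatic unitary regularity}

Most of this section involves no group action.
We write $(u,v)=uvu^*v^*$ for unitaries $u,v$, and $u\sim v$ if they are homotopic.

\begin{definition}
A unital \Cs-algebra $F$ has \emph{commuting shifts} if for every separable subalgebra $B\subseteq F$ and every $q\ge1$ there is $w\in\U(F)$ such that the algebras $w^jBw^{-j}$, $0\le j\le q$, commute with one another.
\end{definition}

Let $E=\{f\in C([0,1],M_2)\mid f(0)\in\mathbb C1\}$.
Recall that c.p.c.\ order zero maps $\psi:M_2\to F$ correspond to unital $*$-homomorphisms $E\to F$, with $[t\mapsto tx]$ sent to $\psi(x)$.
The next lemma is a variant of \cite[Lemma 7.6]{KR14}.

\begin{lemma}\label{lem:mergeM2}
Let $\psi_1,\dots,\psi_m:M_2\to F$ be c.p.c.\ order zero maps with pairwise commuting ranges.
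Then there is a c.p.c.\ order zero map $\psi$ from $M_2$ to the unital \Cs-algebra generated by these ranges such that $\psi(1)=\max_j\psi_j(1)$.
\end{lemma}

\begin{proof}
By induction we may assume $m=2$, and by universality we may work in $E\otimes E$.
This algebra consists of the continuous functions $f:[0,1]^2\to M_2\otimes M_2$ with $f(s,0)\in M_2\otimes1$ and $f(0,t)\in1\otimes M_2$.
Let $(v_\theta)_{\theta\in[0,1]}$ be a unitary path from $1$ to the flip.
Put
\[
\psi(x)(s,t)=\max(s,t)\,v_{t/(s+t)}(x\otimes1)v_{t/(s+t)}^*,\qquad\psi(x)(0,0)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rotation}
Let $c,z\in\U(F)$, and let $y\in F$ be a contraction with
\[
y^2=0,\qquad yz^*y=0,\qquad\|(1-y^*y)(c-1)\|<\tfrac1{32}.
\]
Then $c\sim zcz^*$.
\end{lemma}

\begin{proof}
The element $S=y-y^*$ is a skew-adjoint contraction with $-S^2=y^*y+yy^*$.
So $R=S+(1+S^2)^{1/2}$ is a unitary, and scaling $S$ shows that $R\sim1$.
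Put $\xi=c-1$.
Both $yy^*$ and $1+S^2$ are dominated by $1-y^*y$.
Hence
\[
\|(R-y)\xi\|\le\|y^*\xi\|+\|(1+S^2)^{1/2}\xi\|\le2\|\xi^*(1-y^*y)\xi\|^{1/2}<\tfrac12.
\]
As $\xi$ is normal, the same bound holds for $\xi^*$.
Therefore $\|R\xi R^*-y\xi y^*\|<1$.

The element $yz^*$ also has square zero, and the same argument applies to $yz^*$ and $zcz^*$.
It gives a unitary $R'\sim1$ with $\|R'z\xi z^*R'^*-y\xi y^*\|<1$.
The unitaries $RcR^*$ and $R'zcz^*R'^*$ are at distance less than $2$, so they are homotopic.
\end{proof}

Let $J$ be the closed ideal of $F$ generated by the elements $\psi(1)$, where $\psi:M_2\to F$ runs through the c.p.c.\ order zero maps.
A square-zero contraction has the form $\psi(e_{12})$, so it lies in $J$.
An irreducible representation of dimension at least two does not vanish on all square-zero elements.
Indeed, it is nonzero on two orthogonal positive elements $a,a'$, and hence on $aFa'$.
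Thus $F/J$ is commutative.

The next proposition is the main step.

\begin{proposition}\label{prop:central}
Suppose that $F$ has commuting shifts.
If $u,v,z\in\U(F)$ and $u-1\in J$, then $(u,v)\sim z(u,v)z^*$.
\end{proposition}

\begin{proof}
Let $(\rho_t)_{t\in[0,1]}$ be a path of scalar unitaries in $M_2$ from $1$ to the transposition matrix.
Put
\[
u_t=\diag(u,1)\rho_t\diag(1,u)\rho_t^*,\qquad v_t=\diag(1,v)\rho_t\diag(v,1)\rho_t^*,\qquad c_t=(u_t,v_t).
\]
Then $c_0=(u,v)\otimes1_2$.
We have $c_1=1$ because $u_1=\diag(u^2,1)$ and $v_1=\diag(1,v^2)$.
Since $u_t-1\in M_2(J)$, also $c_t-1\in M_2(J)$.

We claim that there are c.p.c.\ order zero maps $\psi_1,\dots,\psi_m:M_2\to F$, a number $\delta\in(0,1)$ and elements $r_1,\dots,r_m\in F$ such that, with $k_j=(\psi_j(1)-\delta)_+$,
\begin{equation}\label{eq:e}
e=\sum_{j=1}^mr_j^*k_j^2r_j\le1\qquad\text{and}\qquad\max_t\|((1-e)\otimes1_2)(c_t-1)\|<\tfrac1{32}.
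\end{equation}
The entries of the matrices $c_t-1$ form a compact subset of $J$.
It can be approximated arbitrarily well by finitely many elements of the form $x=\sum_js_j^*k_js_j'$, with a common list of pairs $(k_j,s_j)$.
Each $xx^*$ is dominated by a multiple of $a=\sum_js_j^*k_j^2s_j$.
So $r_j=s_j(a+\e)^{-1/2}$ works for small $\e>0$.

Let $B$ be generated by $u,v,z$, the $r_j$ and the ranges of the $\psi_j$.
Choose a shift $w$ for $B$ and $q=2^m$.
The numbers $2^j-2^i$, for $0\le i<j\le m$, are distinct and lie in $[1,q]$.
Therefore the maps $\Ad(w^{2^j-2^i})\circ\psi_j$ have ranges that commute with one another and with $B$.
Let $\psi:M_2\to F\cap B'$ be obtained from them by Lemma~\ref{lem:mergeM2}.
Let $\chi:[0,1]\to[0,1]$ be continuous, equal to $1$ on $[0,\delta/2]$ and equal to $0$ on $[\delta,1]$.
Then $b=\chi(\psi(1))$ commutes with $B$, and
\begin{equation}\label{eq:orth}
b\,w^{2^j-2^i}k_j=0\qquad(0\le i<j\le m).
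\end{equation}

The inclusion of $B$ and the map $\psi$ induce a unital $*$-homomorphism $\pi:B\otimes E\to F$.
We regard $B\otimes E$ as the algebra of continuous functions $[0,1]\to B\otimes M_2$ whose value at $0$ lies in $B\otimes1_2$.
Define $\tilde c(t)=c_{\min(1,2t/\delta)}$ and $c=\pi(\tilde c)$.
The functions $t\mapsto\tilde c(st)$, $s\in[0,1]$, show that $c\sim(u,v)$.
By construction and \eqref{eq:e},
\[
b(c-1)=c-1,\qquad\|(1-e)(c-1)\|<\tfrac1{32}.
\]

Now consider
\[
y=\sum_{j=1}^mw^{2^j-1}k_jr_jb.
\]
The case $i=0$ of \eqref{eq:orth} gives $by=0$.
Since $b$ commutes with $z$, it follows that $y^2=yz^*y=0$.
For $1\le i<j$, the $(i,j)$ term of $y^*y$ is $r_i^*k_i\,b\,w^{2^j-2^i}k_jr_jb$, which vanishes by \eqref{eq:orth}.
Hence $y^*y=eb^2$.
So $y$ is a contraction, and $(1-y^*y)(c-1)=(1-e)(c-1)$.
Lemma~\ref{lem:rotation} gives $c\sim zcz^*$, and the claim follows.
\end{proof}

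\begin{theorem}\label{thm:abelian}
If $F$ has commuting shifts, then $(u,v)\sim1$ for all $u,v\in\U(F)$.
\end{theorem}

\begin{proof}
We use a familiar identity from the theory of groups with commuting conjugates.
If $wu^*w^*$ commutes with $v$, then $(u,v)=((u,w),v)$.
Applying it twice, we find unitaries $w_1,w_2$ with
\[
(u,v)=((u',w_2),v),\qquad u'=(u,w_1).
\]
Since $F/J$ is commutative, $u'-1\in J$.
By Proposition~\ref{prop:central}, the class of $(u',w_2)$ is central in $\U(F)/\U_0(F)$.
So its commutator with $v$ is homotopic to $1$.
\end{proof}

\begin{theorem}\label{thm:regular}
Every strongly self-absorbing action $\gamma:G\curvearrowright\D$ is unitarily regular.
\end{theorem}

\begin{proof}
Fix a compact set $K\subseteq G$.
Let $L\subseteq\ell^\infty(\D)$ be the \Cs-algebra of sequences with $\max_{g\in K}\|\gamma_g(x_n)-x_n\|\to0$, and let $F=L/c_0(\D)$.
We first show that $F$ has commuting shifts.

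Let $X\subset\D$ be finite, $q\ge1$ and $\eta>0$.
By Theorem~\ref{thm:known}(ii) there is a unital equivariant $*$-homomorphism $\D^{\otimes(q+1)}\to\D_{\infty,\gamma}$ that is the inclusion on the first factor.
Number the factors $0,\dots,q$, and write $x^{(j)}$ for the copy of $x$ in factor $j$.
By Theorem~\ref{thm:known}(i), choose a unitary $v\in\D\otimes\D$ that is $\eta$-invariant over $K$ and moves $x\otimes1$ to within $\eta$ of $1\otimes x$ for $x\in X$.
Let $v_j$ be its copy in the factors $j-1$ and $j$.
Then $w_0=v_1v_2\cdots v_q$ is $q\eta$-invariant over $K$, and it moves $x^{(j-1)}$ to within $\eta$ of $x^{(j)}$ for $1\le j\le q$.

Lift the image of $w_0$ to a sequence of unitaries and take a late term.
As $\eta$ was arbitrary, we obtain unitaries $w\in\D$ for which
\[
\max_{g\in K}\|\gamma_g(w)-w\|\qquad\text{and}\qquad\max_{1\le j\le q}\ \max_{x,x'\in X}\|[w^jxw^{-j},x']\|
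\]
are as small as we like.
Given a separable $B\subseteq F$, apply this in the $n$-th coordinate to the first $n$ members of a dense sequence in $B$, with tolerance $1/n$.
This produces the required shift in $F$.

Suppose now that unitary regularity fails for $K$ and some $\e>0$.
Counterexamples for $\delta=1/n$ form unitaries $(u_n),(v_n)\in L$.
By Theorem~\ref{thm:abelian}, their commutator in $F$ is a finite product $\prod_je^{ia_j}$ with $a_j=a_j^*\in F$.
Choose self-adjoint lifts $(a_{j,n})_n\in L$.
The paths $t\mapsto\prod_je^{ita_{j,n}}$, $t\in[0,1]$, are asymptotically invariant over $K$, uniformly in $t$.
The distance from their endpoints to $(u_n,v_n)$ tends to zero.
Appending a short path yields a contradiction for large $n$.
\end{proof}

Theorems~\ref{thm:known}(iv) and~\ref{thm:LPS} now give the following, and with it the first assertion of Theorem~\ref{thm:A}.

\begin{corollary}\label{cor:consequences}
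For every strongly self-absorbing action $\gamma$, the action $\gamma^{(2)}$ is $\gamma$-absorbing, and the separable $\gamma$-absorbing systems are closed under equivariant extensions.
Both conclusions of Theorem~\ref{thm:LPS} hold for every such $\gamma$.
\end{corollary}

\section{An ideal of negligible sequences}

Let $\alpha:G\curvearrowright A$ be any action.
We construct an ideal of $\ell^\infty_\alpha(A)$ that carries no obstruction to $\gamma$-absorption, and show that it suffices to verify absorption modulo this ideal.

Fix increasing finite sets $S_k$ with dense union in the unit ball of $\D$, and increasing compact sets $K_k\subseteq G$ whose interiors are nonempty and cover $G$.
Fix also probability densities $p_1,p_2,\ldots\in C_c(G)$ whose supports shrink to the identity.

\begin{definition}
Let $c$ be an element and $X$ a subset of $A$ or of $A_{\infty,\alpha}$.
A c.p.c.\ map $\mu$ from $\D$ to that algebra is a \emph{$k$-model} for $(c,X)$ if the elements
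\[
\mu(d)\mu(d')-\mu(1)\mu(dd'),\quad\alpha_g(\mu(d))-\mu(\gamma_g(d)),\quad[\mu(d),x],\quad\mu(1)c-c
\]
have norm at most $1/k$ for all $d,d'\in S_k$, $g\in K_k$ and $x\in X$.

An element $c\in A$ is \emph{$k$-negligible} if, for all contractions $a_1,\dots,a_k\in A$, there is a $k$-model $\D\to A$ for $(c,\{\alpha_{p_i}(a_j)\mid i,j\le k\})$.
Let $\N$ be the set of $(c_n)\in\ell^\infty_\alpha(A)$ such that, for every $k$, all but finitely many $c_n$ are $k$-negligible.
\end{definition}

Note that $(k+1)$-negligible elements are $k$-negligible.
By the next lemma, membership in $\N$ depends only on the class in $A_{\infty,\alpha}$, and we use the same letter for the image of $\N$ there.

\begin{lemma}\label{lem:N}
For $c\in\ell^\infty_\alpha(A)$ the following are equivalent.
\begin{enumerate}
\item $c\in\N$.
\item For every separable $C\subseteq A_{\infty,\alpha}$ there is an equivariant c.p.c.\ order zero map $\mu:\D\to A_{\infty,\alpha}\cap C'$ with $\mu(1)c=c$.
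\item For every $k$ and every finite $X\subset A_{\infty,\alpha}$ there is a $k$-model $\D\to A_{\infty,\alpha}$ for $(c,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii):
Choose $k_n\to\infty$ such that $c_n$ is $k_n$-negligible for large $n$.
Let $(a_j)_j$ be dense in the unit ball of $C$, with contractive lifts $(a_{j,n})_n$.
Take $k_n$-models for $c_n$ and the contractions $a_{j,n}$, $j\le k_n$.
They induce an equivariant c.p.c.\ order zero map $\mu$ with $\mu(1)c=c$.
It commutes with each $\alpha_{p_i}(a_j)$, and hence with $a_j=\lim_i\alpha_{p_i}(a_j)$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i):
Suppose that infinitely many $c_n$ are not $k$-negligible.
Choose witnesses $a_{1,n},\dots,a_{k,n}$ for these $n$, and put $a_{j,n}=0$ otherwise.
The sequences $(\alpha_{p_i}(a_{j,n}))_n$, $i,j\le k$, define a finite set $X\subset A_{\infty,\alpha}$.
By the Choi--Effros theorem \cite{CE76}, a $(k+1)$-model for $(c,X)$ lifts to a sequence of c.p.c.\ maps $\D\to A$.
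By Brown's theorem these are eventually $k$-models, which is a contradiction.
\end{proof}

Theorem~\ref{thm:B} enters through the following lemma.

\begin{lemma}\label{lem:merge}
Let $\mu_0,\mu_1:\D\to A_{\infty,\alpha}$ be equivariant c.p.c.\ order zero maps with commuting ranges, and suppose that $h=\mu_0(1)+\mu_1(1)\le1$.
If $hc=c$ and both ranges commute with $X$, then $(c,X)$ has a $k$-model for every $k$.
\end{lemma}

\begin{proof}
The element $h$ is invariant, central and strictly positive in the algebra $B$ generated by the two ranges.
Since $|\mu_i(d)|^2\le\|d\|^2h^2$, there are unique multipliers $\tilde\mu_i(d)\in\M(B)$ with $h\tilde\mu_i(d)=\mu_i(d)$.
The $\tilde\mu_i$ are equivariant c.p.c.\ order zero maps with commuting ranges, and $\tilde\mu_0(1)+\tilde\mu_1(1)=1$.
They induce a unital equivariant $*$-homomorphism $\kappa:\D^{(2)}\to\M(B)$.
By Corollary~\ref{cor:consequences} and Theorem~\ref{thm:known}(iii), there are asymptotically equivariant unital $*$-homomorphisms $\theta_n:\D\to\D^{(2)}$.
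For large $n$, the map $d\mapsto h\kappa(\theta_n(d))$ is a $k$-model.
\end{proof}

\begin{proposition}\label{prop:ideal}
\leavevmode
\begin{enumerate}
\item $\N$ is a closed invariant ideal of $\ell^\infty_\alpha(A)$, and hence of $\ell^\infty_\alpha(\M(A))$.
\item Let $c\in A_{\infty,\alpha}$.
Suppose that for every finite $X\subset A_{\infty,\alpha}$ there is a c.p.c.\ map $\zeta:\D\to A_{\infty,\alpha}\cap X'$ with $\zeta(1)c=c$ that is equivariant and of order zero modulo $\N$.
Then $c\in\N$.
\item If $\N$ contains the constant sequences, then $\alpha$ is separably $\gamma$-stable.
\end{enumerate}
\end{proposition}

\begin{proof}
(i):
Lemma~\ref{lem:N} shows that $\N$ is closed, invariant, and stable under multiplication on either side.
Let $c,c'\in\N$ and let $X$ be finite.
Choose $\mu_0$ for $c$, commuting with $X$.
Then choose $\mu'$ for $c'$, commuting with $X\cup\mu_0(\D)$, and put $\mu_1=(1-\mu_0(1))\mu'$.
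The element $1-\mu_0(1)-\mu_1(1)=(1-\mu_0(1))(1-\mu'(1))$ annihilates $c$ and $c'$.
So $c+c'\in\N$ by Lemmas~\ref{lem:merge} and~\ref{lem:N}.

(ii):
Given $X$ and $\zeta$, let $C$ be the separable invariant algebra generated by $X$ and $\zeta(\D)$.
Apply Lemma~\ref{lem:N}(ii) to a strictly positive element of $C\cap\N$.
We obtain an equivariant c.p.c.\ order zero map $\mu_0$ that commutes with $C$ and satisfies $(1-\mu_0(1))(C\cap\N)=0$.
Then $\mu_1=(1-\mu_0(1))\zeta$ is exactly equivariant and of order zero.
Its range commutes with $\mu_0(\D)$ and with $X$, and $(\mu_0(1)+\mu_1(1))c=c$.
Lemmas~\ref{lem:merge} and~\ref{lem:N} give $c\in\N$.

(iii):
Let $B_1\subseteq A$ be separable and invariant.
Given $B_k$, apply Lemma~\ref{lem:N}(ii) to a strictly positive element of $B_k$, with $C=B_k$.
Lift the resulting map to a sequence of c.p.c.\ maps $\D\to A$.
Let $B_{k+1}$ be the separable invariant algebra generated by $B_k$ and their ranges, and put $B=\overline{\bigcup_kB_k}$.
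A diagonal sequence gives an equivariant c.p.c.\ order zero map $\D\to B_\infty\cap B'$ whose value at $1$ acts as a unit on $B$.
Modulo $B^\perp$ it is a unital $*$-homomorphism, so Theorem~\ref{thm:known}(iii) applies to $B$.
\end{proof}

\begin{corollary}\label{cor:sums}
Let $Z\subset A$ be bounded and equicontinuous, and let $k,m\ge1$.
There is $k'$ such that $\sum_{j\le m}\lambda_j(c_j+c_j^*)$ is $k$-negligible whenever $\lambda_j\in[0,1]$ and the $c_j\in Z$ are $k'$-negligible.
\end{corollary}

\begin{proof}
Otherwise, counterexamples for $k'=1,2,\dots$ would contradict Proposition~\ref{prop:ideal}(i).
\end{proof}

Put $p=p_1$.
We call a bounded sequence $x=(x_n)$ of positive elements of $A$ \emph{thin} if $(\alpha_p(x_n))_n\in\N$.
No equicontinuity is required of $x$.
Since $\N$ is a closed ideal, thinness passes to sums, to smaller positive sequences, to uniform limits, and to perturbations by null sequences.
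For a bounded linear map $T:\D\to\M(A)$ and $g\in G$ we write
\[
T^g=\alpha_g\circ T\circ\gamma_g^{-1},\qquad\text{so that}\quad(T^s)^g=T^{gs}.
\]

\begin{lemma}\label{lem:thin}
\leavevmode
\begin{enumerate}
\item If $x$ is thin, then $(\alpha_f(x_n))_n\in\N$ for all $f\in C_c(G)_+$.
If $x$ is thin and equicontinuous, then $x\in\N$.
\item Let $(\Omega_n,\nu_n)$ be compact measure spaces of uniformly bounded mass.
Let $T_{n,\omega}:\D\to A$ be uniformly bounded linear maps, and let $g_{n,\omega}$ lie in a fixed compact set $K\subseteq G$, both depending continuously on $\omega\in\Omega_n$.
If $\big(\int|T_{n,\omega}(d)|^2d\nu_n(\omega)\big)_n$ is thin for every $d\in\D$, then so is $\big(\int|T_{n,\omega}^{g_{n,\omega}}(d)|^2d\nu_n(\omega)\big)_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i):
The function $f$ is dominated by a finite positive combination of left translates of $p$, and $\N$ is invariant and hereditary.
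If $x$ is equicontinuous, then $x=\lim_i\alpha_{p_i}(x)$.

(ii):
Let $L$ bound the norms of the $T_{n,\omega}$, and let $Y$ be a finite $\e$-net in $\{\gamma_g^{-1}(d)\mid g\in K\}$.
For $T=T_{n,\omega}$ and $g\in K$,
\[
|T^g(d)|^2\le2\sum_{d'\in Y}\alpha_g(|T(d')|^2)+2L^2\e^2.
\]
There is $f\in C_c(G)_+$ with $\alpha_p\circ\alpha_g\le\alpha_f$ on $A_+$ for all $g\in K$.
Apply $\alpha_p$ to the inequality, integrate over $\Omega_n$, use (i), and let $\e\to0$.
\end{proof}

\section{Absorption from saturation}

Throughout this section $A$ is a nonzero, $\sigma$-unital, stable \Cs-algebra, and $\alpha:G\curvearrowright A$ is an action such that $(\Q(A),\alpha)$ is $\gamma$-saturated.
We shall prove that $\N=\ell^\infty_\alpha(A)$.

\begin{notation}
The group $\Gamma=\mathrm{SL}_3(\mathbb Z)$ has property~(T) \cite{BHV08}.
Being infinite and residually finite, it has pairwise inequivalent irreducible unitary representations $\pi_n$, $n\ge1$, of finite dimensions $R_n$.
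Choose isometries $t_{n,i}\in\M(A)$, for $n\ge1$ and $1\le i\le R_n$, with $\sum_{n,i}t_{n,i}t_{n,i}^*=1$ strictly.
To a family $(y_{n,i})$ in $\M(A)$ we associate the columns
\[
\y_n=R_n^{-1/2}(y_{n,1},\dots,y_{n,R_n})^{\mathsf T},
\]
on which $\M(A)$ and $G$ act entrywise.
Let $V_n$ be the columns associated with $(t_{n,i})$.
Then $V_n^*V_n=1$, and $\|aV_n\|\to0$ for $a\in A$.

A c.p.c.\ map $\Phi:\D\to\M(A)$ is \emph{smooth} if $\|\Phi^g-\Phi\|\le\|p(g^{-1}\,\cdot\,)-p\|_1$ for all $g$.
If $\Phi_0$ is c.p.c.\ with range in $\M(A)_\alpha$, then $\int p(g)\Phi_0^g\,dg$ is smooth.
For fixed $d$, the elements $\Phi(d)$ with $\Phi$ smooth form an equicontinuous set.
\end{notation}

Fix a strictly positive element $a_0\in A$.
We call a bounded countable family $(y_\lambda)$ in $A$ \emph{sparse} if, for every compact $K\subseteq G$,
\[
\sum_\lambda\max_{g\in K}\|a_0\alpha_g(y_\lambda)\|+\sum_{\lambda\ne\lambda'}\max_{g,g'\in K}\|\alpha_g(y_\lambda)^*\alpha_{g'}(y_{\lambda'})\|<\infty.
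\]
Sparseness is preserved by applying $\alpha_f$ for $f\in C_c(G)$, by applying $\alpha_{g_\lambda}$ with the $g_\lambda$ in a compact set, and by right multiplication with a bounded family.
It is also preserved by forming combinations over disjoint finite sets of indices with coefficient vectors of $\ell^2$-norm at most one.

If $(r_q)$ is a bounded sequence in $A$ with $a_0r_q\to0$, then $a\alpha_g(r_q)\to0$ uniformly for $a$ and $g$ in compact sets.
We can therefore build sparse families recursively, by taking each new member sufficiently far along a sequence of this kind.

The next lemma is a form of the property~(T) argument of \cite{Far23} and \cite[Theorem 4.4]{FS24}.

\begin{lemma}\label{lem:rigid}
Let a separable subalgebra $C\subseteq A_\infty$ and countably many sparse families $(y_{n,i})$ be given.
There is a smooth u.c.p.\ map $\Phi:\D\to\M(A)$ such that, with $\f_n(d)=V_n^*\Phi(d)V_n$:
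\begin{enumerate}
\item $g\mapsto\Phi^g(d)-\Phi(d)$ is a norm-continuous map into $A$ for each $d\in\D$;
\item $(\f_n)_n$ induces a unital $*$-homomorphism $\f:\D\to\M(A)_\infty\cap C'$;
\item $\|\Phi(d)\y_n-\y_n\f_n(d)\|\to0$ for each given family and each $d\in\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each given family, the series $b=\sum_{n,i}y_{n,i}t_{n,i}^*$ has bounded partial sums and converges strictly, by sparseness.
It satisfies $bV_n=\y_n$.
For each $x=(x_n)$ in a countable dense subset of $C$, the multiplier $b=\sum_{n,i}t_{n,i}x_nt_{n,i}^*$ satisfies $bV_n=V_nx_n$.
Finally, put
\[
U_\sigma=\sum_{n,i,j}\pi_n(\sigma)_{ij}\,t_{n,i}t_{n,j}^*\qquad(\sigma\in\Gamma).
\]
Saturation gives a unital equivariant embedding $\D\to\Q(A)$ that commutes with the images of all these multipliers.
Let $\Phi_0$ be a u.c.p.\ lift.
Its range lies in $\M(A)_\alpha$ by Brown's theorem.
Then $\Phi=\int p(g)\Phi_0^g\,dg$ is a smooth u.c.p.\ lift, and (i) holds.

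Consider the unitaries $W_\sigma=U_\sigma\otimes\overline{\pi_n(\sigma)}$ in $M_{R_n}(\M(A))$.
The isometries $t_{n,i}$ define a unital embedding into $\M(A)$ of the bounded operators on the space of $\bigoplus_l\pi_l$.
Under it, $W$ corresponds to $(\bigoplus_l\pi_l)\otimes\overline{\pi_n}$.
By Schur's lemma, the projection onto the invariant vectors corresponds to $V_nV_n^*$.
Property~(T) thus provides a finite set $\Sigma\subset\Gamma$ and $\kappa>0$, independent of $n$, with
\[
\kappa(1-V_nV_n^*)\le\sum_{\sigma\in\Sigma}|1-W_\sigma|^2.
\]
Since $W_\sigma V_n=V_n$ and $[\Phi(d),U_\sigma]\in A$, we get
\[
\kappa\|\Phi(d)V_n-V_n\f_n(d)\|^2\le\sum_{\sigma\in\Sigma}\|[\Phi(d),U_\sigma]V_n\|^2\longrightarrow0.
\]
As $\Phi$ is multiplicative modulo $A$, it follows that $\f$ is a $*$-homomorphism.
For each multiplier $b$ above, $[\Phi(d),b]\in A$ now gives $\|\Phi(d)bV_n-bV_n\f_n(d)\|\to0$.
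For the first kind of multiplier this is (iii).
For the second kind, left multiplication by $V_n^*$ shows that $\f(d)$ commutes with $x$.
\end{proof}

Stability lets us move any element of $A$ arbitrarily far out.
We show next that this can be done so that the continuous part of the moved element is negligible.

\begin{proposition}\label{prop:far}
Let $e\in A$ be a positive contraction.
There are $r_n\in A$ with $r_n^*r_n=e^2$ and $a_0r_n\to0$ such that
\[
\big(\alpha_p(u_n\alpha_s(r_n)v_n)\big)_n\in\N
\]
for all $s\in G$ and all $(u_n),(v_n)\in\ell^\infty_\alpha(\M(A))$.
\end{proposition}

\begin{proof}
Choose a sparse family $(w_{n,i})$ whose members are $te$ for distinct isometries $t$ among the $t_{l,j}$.
Put $r_n=R_n^{-1/2}\sum_iw_{n,i}$.
Then $r_n^*r_n=e^2$ and $a_0r_n\to0$.

We first show that $(\alpha_f(r_n))_n\in\N$ for $f\in C_c(G)$.
Put $y_{n,i}=\alpha_f(w_{n,i})$ and $c_n=\y_n^*\y_n$.
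Sparseness gives $|\alpha_f(r_n)|^2-c_n\to0$, so it suffices to show that $c=(c_n)\in\N$.
Let $X\subset A_{\infty,\alpha}$ be finite, and let $C$ be the separable invariant algebra generated by $X$ and $c$.
Apply Lemma~\ref{lem:rigid} to $C$ and the families $(\alpha_g(y_{n,i}))$, with $g$ in a countable dense subset of $G$.
The maps $g\mapsto\alpha_g(\y_n)$ are equicontinuous in $n$, so conclusion (iii) extends to all $g\in G$.
Thus, in $\M(A)_\infty$,
\[
\alpha_g(c)\f(d)=\big(\alpha_g(\y_n)^*\Phi(d)\alpha_g(\y_n)\big)_n\qquad(g\in G,\ d\in\D).
\]
Apply $\alpha_s$ to this identity.
Since $\alpha_s(\Phi(d))-\Phi(\gamma_s(d))\in A$, we obtain
\[
\alpha_{sg}(c)\big(\alpha_s(\f(d))-\f(\gamma_s(d))\big)=0\qquad(s,g\in G).
\]
The second factor commutes with $C$.
It is therefore annihilated by the invariant ideal $I$ of $C$ generated by $c$.

For a positive contraction $u\in I$, the c.p.c.\ order zero map $\mu(d)=u\f(d)$ consequently satisfies $\alpha_s(\mu(d))=\alpha_s(u)\f(\gamma_s(d))$.
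In particular it takes values in $A_{\infty,\alpha}$.
Given $k$, Kasparov's lemma for $I$ lets us choose $u$ so that $\mu$ is a $k$-model for $(c,X)$.
Hence $c\in\N$.

For the general statement, use a fine partition of unity on the support of $p$.
By equicontinuity of $(u_n)$ and $(v_n)$, the sequence $\alpha_p(u_n\alpha_s(r_n)v_n)$ is a uniform limit of finite sums of sequences
\[
\alpha_g(u_n)\,\alpha_f(r_n)\,\alpha_g(v_n),\qquad g\in G,\ f\in C_c(G).
\]
These lie in $\N$ by Proposition~\ref{prop:ideal}(i).
\end{proof}

The remaining difficulty is that Lemma~\ref{lem:rigid} accommodates only countably many tests, whereas at stage $n$ we must control an arbitrarily large finite set of group elements.
We put all of them into a single test, by superposing many copies that lie far apart.
Proposition~\ref{prop:far} makes the interference between these copies negligible.

\begin{proposition}\label{prop:variance}
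Let $C\subseteq A_{\infty,\alpha}$ be separable and invariant.
There are c.p.c.\ maps $z_n:\D\to A$ with the following properties.
\begin{enumerate}
\item $(z_n)$ induces an order zero map $z:\D\to A_\infty\cap C'$ such that $z(1)$ is invariant and acts as a unit on $C$.
\item For every compact $K\subseteq G$ and $d\in\D$, the sequence $\big(\int_K|z_n^g(d)-z_n(d)|^2\,dg\big)_n$ is thin.
\end{enumerate}
\end{proposition}

\begin{proof}
By Kasparov's lemma, choose positive contractions $e_n,\bar e_n\in A$ with $\bar e_ne_n=e_n$ such that both sequences are asymptotically invariant, uniformly on compact sets, and $e=(e_n)$ acts as a unit on $C$.
For a smooth u.c.p.\ map $\Phi:\D\to\M(A)$, to be chosen later, put
\[
z_n(d)=e_nV_n^*\Phi(d)V_ne_n.
\]
The orbit map of the column $V_ne_n$ is norm-continuous.
So for fixed $n$, we have $\|z_n^g-z_n\|\to0$ as $g\to1$, uniformly over all smooth $\Phi$.

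\emph{Choice of the tests.}
Fix $K=K_k$, and write $|K|$ for its measure.
For each $n$, partition $K$ into Borel sets of measures $\lambda_{n,j}|K|$, $1\le j\le m_n$.
We choose the partition and points $g_{n,j}\in K$ so that $\|z_n^g-z_n^{g_{n,j}}\|\le1/n$ for all $g$ in the $j$-th set and all smooth $\Phi$.
For elements $w_{n,i,j}\in A$ with $|w_{n,i,j}|^2=\bar e_n^2$, where $i\le R_n$ and $j\le m_n$, put $\tilde w_{n,i,j}=\alpha_{g_{n,j}}(w_{n,i,j})$ and
\begin{align*}
T_{n,i,j}(d)&=\Phi(d)w_{n,i,j}e_n^2-w_{n,i,j}z_n(d),\\
\tilde T_{n,i,j}(d)&=\Phi(d)\tilde w_{n,i,j}e_n^2-\tilde w_{n,i,j}z_n(d).
\end{align*}
These linear maps have norm at most $2$.
We claim that the $w_{n,i,j}$ can be chosen to form a sparse family such that, for every smooth $\Phi$ and every $d\in S_n$, the element
\begin{equation}\label{eq:cross}
X_n(d)=\frac1{R_n}\sum_i\sum_{j\ne l}(\lambda_{n,j}\lambda_{n,l})^{1/2}\,\alpha_p\big(T_{n,i,j}(d)^*T_{n,i,l}(d)\big)
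\end{equation}
is $n$-negligible, and likewise with $\tilde T$ in place of $T$.

Each term $\alpha_p(T_{n,i,j}(d)^*T_{n,i,l}(d))$ lies in the image under $\alpha_p$ of the ball of radius $4$.
By Corollary~\ref{cor:sums}, there is a number $k_n'$, independent of the $w_{n,i,j}$, such that it suffices to make these terms $k_n'$-negligible for $j<l$.
We choose the $w_{n,i,l}$ in lexicographic order.
For $j<l$, the product $T_{n,i,j}(d)^*T_{n,i,l}(d)$ is a difference of two elements of the form $uw_{n,i,l}v$.
As $\Phi$ and $d\in S_n$ vary, $u$ and $v$ stay in a bounded equicontinuous set that depends only on earlier choices.
The same holds for $\tilde T$, with $\alpha_{g_{n,l}}(w_{n,i,l})$ in the middle.

Let $(r_q)$ be the sequence given by Proposition~\ref{prop:far} for $\bar e_n$.
If $q$ is large, then $w_{n,i,l}=r_q$ makes all these terms $k_n'$-negligible, for all $\Phi$ and $d$ at once.
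Indeed, otherwise a sequence of bad choices $(\Phi_q,d_q)$ would contradict that proposition.
Taking $q$ still larger ensures sparseness, and the claim is proved.

The families
\[
y_{n,i}=\sum_j\lambda_{n,j}^{1/2}w_{n,i,j}e_n,\qquad\tilde y_{n,i}=\sum_j\lambda_{n,j}^{1/2}\tilde w_{n,i,j}e_n
\]
are sparse.
Construct them for every $k$.
Now let $\Phi$ be given by Lemma~\ref{lem:rigid} for all these families and the algebra generated by $C$ and $e$.
Then $z(d)=e^2\f(d)$, so (i) holds.

\emph{Verification of \textup{(ii)}.}
It suffices to treat $K=K_k$.
Multiplying conclusion (iii) of Lemma~\ref{lem:rigid} by $e_n$ on the right gives
\[
\frac1{R_n}\sum_i\Big|\sum_j\lambda_{n,j}^{1/2}T_{n,i,j}(d)\Big|^2\longrightarrow0.
\]
Expand the square and apply $\alpha_p$.
The off-diagonal terms add up to $X_n(d)$ from \eqref{eq:cross}.
It follows that $(X_n(d))_n$ is bounded and equicontinuous, so it lies in $\N$ when $d\in\bigcup_lS_l$.
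Therefore the sequence
\begin{equation}\label{eq:diag}
\frac1{R_n}\sum_{i,j}\lambda_{n,j}|T_{n,i,j}(d)|^2
\end{equation}
is thin for these $d$, and then for all $d$ by continuity and scaling.
The same is true for $\tilde T$.
By Lemma~\ref{lem:thin}(ii), the sequence \eqref{eq:diag} also remains thin when $T_{n,i,j}$ is replaced by $T_{n,i,j}^{g_{n,j}}$.

Fix $d$, and abbreviate $g=g_{n,j}$ and $w=w_{n,i,j}$.
Below, $o(1)$ denotes terms that tend to zero as $n\to\infty$, uniformly in $i$ and $j$.
We have
\[
T_{n,i,j}^g(d)=\Phi^g(d)\alpha_g(w)\alpha_g(e_n^2)-\alpha_g(w)z_n^g(d).
\]
By Lemma~\ref{lem:rigid}(i), the elements $\Phi^g(d)-\Phi(d)$ lie in a compact subset of $A$.
Sparseness gives $(\Phi^g(d)-\Phi(d))\alpha_g(w)=o(1)$.
Since also $\alpha_g(e_n)-e_n=o(1)$, we get
\[
\tilde T_{n,i,j}(d)-T_{n,i,j}^g(d)=\alpha_g(w)\big(z_n^g(d)-z_n(d)\big)+o(1).
\]
Now $|\alpha_g(w)|^2=\alpha_g(\bar e_n)^2$, and this element acts as a unit on $z_n^g(d)$ and, up to $o(1)$, on $z_n(d)$.
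Consequently
\[
|z_n^g(d)-z_n(d)|^2\le2|\tilde T_{n,i,j}(d)|^2+2|T_{n,i,j}^g(d)|^2+o(1).
\]
Average with the weights $\lambda_{n,j}/R_n$.
We find that $\sum_j\lambda_{n,j}|z_n^{g_{n,j}}(d)-z_n(d)|^2$ is thin.
By the choice of the partitions, this sequence differs from $|K|^{-1}\int_K|z_n^g(d)-z_n(d)|^2\,dg$ by a null sequence.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:converse}
Let $\alpha:G\curvearrowright A$ be an action on a nonzero, $\sigma$-unital, stable \Cs-algebra, and let $\gamma$ be strongly self-absorbing.
If $(\Q(A),\alpha)$ is $\gamma$-saturated, then $\alpha$ is separably $\gamma$-stable.
\end{theorem}

\begin{proof}
Let $c\in A_{\infty,\alpha}$ and let $X\subset A_{\infty,\alpha}$ be finite.
By Proposition~\ref{prop:ideal}(ii) and (iii), it suffices to find a map $\zeta$ as in part (ii) of that proposition.
Let $C$ be the separable invariant algebra generated by $c$ and $X$.
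Take $(z_n)$ from Proposition~\ref{prop:variance}, and put
\[
\zeta_n=\int p(g)z_n^g\,dg.
\]
These maps are smooth, so they induce a c.p.c.\ map $\zeta:\D\to A_{\infty,\alpha}$.
We have $\zeta(1)=z(1)$, and hence $\zeta(1)c=c$.
For $x=(x_n)\in C$, the norm
\[
\|[z_n^g(d),x_n]\|=\|[z_n(\gamma_g^{-1}(d)),\alpha_g^{-1}(x_n)]\|
\]
tends to zero uniformly for $g$ in compact sets.
So $\zeta(\D)$ commutes with $C$.

For a probability density $f\in C_c(G)$ and $d\in\D$, put
\[
\Delta_n(f,d)=\iint p(g)f(g')\,|z_n^{g'}(d)-z_n^g(d)|^2\,dg'\,dg.
\]
Substitute $g'=gs$.
For a large compact set $K$, this shows that $\Delta_n(f,d)$ is dominated by a constant multiple of
\[
\int_K\int_K|(z_n^s-z_n)^g(d)|^2\,ds\,dg.
\]
Hence $(\Delta_n(f,d))_n$ is thin, by Proposition~\ref{prop:variance}(ii) and Lemma~\ref{lem:thin}(ii).

For $s\in G$, the Cauchy--Schwarz inequality gives
\[
|\zeta_n^s(d)-\zeta_n(d)|^2\le\Delta_n(p(s^{-1}\,\cdot\,),d).
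\]
The left-hand side is thus thin and equicontinuous, so it lies in $\N$ by Lemma~\ref{lem:thin}(i).
Therefore $\zeta$ is equivariant modulo $\N$.

Finally, we have the variance identity
\[
\int p(g)|z_n^g(d)|^2\,dg-|\zeta_n(d)|^2=\tfrac12\Delta_n(p,d).
\]
Since $z$ has order zero and $z(1)$ is invariant, the integral differs from $\zeta_n(1)\zeta_n(d^*d)$ by a null sequence.
So $(\Delta_n(p,d))_n$ is equicontinuous as well as thin, and
\[
\zeta(1)\zeta(d^*d)-\zeta(d)^*\zeta(d)\in\N.
\]
By polarization, $\zeta$ has order zero modulo $\N$.
\end{proof}

\section{Concluding remarks}

\begin{remark}
Theorem~\ref{thm:converse} covers actions that are not conjugate to any action of the form $\id_\K\otimes\beta$.
For example, let the circle act on $\K(L^2(\mathbb T))\otimes B$ by $\Ad(\lambda)\otimes\id_B$, with $\lambda$ the regular representation and $B$ unital and separable.
The fixed point algebra is $c_0(\mathbb Z,B)$, which is not stable.
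Theorem~\ref{thm:A} also shows that, for separable stable algebras, $\gamma$-saturation of the corona is invariant under cocycle conjugacy.
This is not apparent from the definition when $G$ is not discrete.
\end{remark}

\begin{remark}\label{rem:limits}
The converse in Theorem~\ref{thm:A} fails for general non-unital $A$, as pointed out in \cite{FS24}.
If $\D\ne\mathbb C$, then $\mathbb C\oplus(\K\otimes\D)$ has the same corona as $\K\otimes\D$, but it is not $\D$-stable.
We do not know whether stability can be weakened to the absence of nonzero unital quotients.
In particular, the case of simple, non-unital, non-stable algebras is not settled here, even for the trivial group.
\end{remark}

\begin{remark}
By Theorem~\ref{thm:B}, unitary regularity can be dropped wherever it is assumed of a strongly self-absorbing action.
This applies to the asymptotic uniqueness theorem \cite[Theorem 3.15]{Sza18b} and to the strengthened McDuff theorem \cite[Theorem 3.2]{Sza17}.
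For the trivial group, Theorem~\ref{thm:regular} shows that $\U(\D)/\U_0(\D)$ is abelian without passing through $\Z$-stability.
We make no claim about the stronger property of $K_1$-injectivity for the fixed point algebra of $\D_{\infty,\gamma}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHV08}
B.~Bekka, P.~de la Harpe, A.~Valette,
\emph{Kazhdan's property (T)},
Cambridge University Press, 2008.

\bibitem{Bro00}
L.~G.~Brown,
\emph{Continuity of actions of groups and semigroups on Banach spaces},
J. London Math. Soc. \textbf{62} (2000), 107--116.

\bibitem{CE76}
M.-D.~Choi, E.~G.~Effros,
\emph{The completely positive lifting problem for \Cs-algebras},
Ann. of Math. \textbf{104} (1976), 585--609.

\bibitem{Far23}
I.~Farah,
\emph{The Calkin algebra, Kazhdan's property (T), and strongly self-absorbing \Cs-algebras},
Proc. London Math. Soc. \textbf{127} (2023).

\bibitem{FS24}
I.~Farah, G.~Szab\'o,
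\emph{Coronas and strongly self-absorbing \Cs-algebras},
arXiv:2411.02274.

\bibitem{Gar26}
E.~Gardella,
\emph{Equivariant $\Z$-stability for amenable actions},
arXiv:2611.00995.

\bibitem{GH18}
E.~Gardella, I.~Hirshberg,
\emph{Strongly outer actions of amenable groups on $\Z$-stable \Cs-algebras},
arXiv:1811.00447.

\bibitem{Kas88}
G.~G.~Kasparov,
\emph{Equivariant $KK$-theory and the Novikov conjecture},
Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{KR14}
E.~Kirchberg, M.~R{\o}rdam,
\emph{Central sequence \Cs-algebras and tensorial absorption of the Jiang--Su algebra},
J. Reine Angew. Math. \textbf{695} (2014), 175--214.

\bibitem{LPS25}
X.~Li, M.~Pagliero, G.~Szab\'o,
\emph{Corona algebras and strongly self-absorbing \Cs-dynamics},
arXiv:2503.07515.

\bibitem{Sza18a}
G.~Szab\'o,
\emph{Strongly self-absorbing \Cs-dynamical systems},
Trans. Amer. Math. Soc. \textbf{370} (2018), 99--130;
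corrigendum, \textbf{373} (2020), 7527--7531.

\bibitem{Sza18b}
G.~Szab\'o,
\emph{Strongly self-absorbing \Cs-dynamical systems, II},
J. Noncommut. Geom. \textbf{12} (2018), 369--406.

\bibitem{Sza17}
G.~Szab\'o,
\emph{Strongly self-absorbing \Cs-dynamical systems, III},
Adv. Math. \textbf{316} (2017), 356--380.

\bibitem{Sza21}
G.~Szab\'o,
\emph{On a categorical framework for classifying \Cs-dynamics up to cocycle conjugacy},
J. Funct. Anal. \textbf{280} (2021), 108927.

\bibitem{TW07}
A.~S.~Toms, W.~Winter,
\emph{Strongly self-absorbing \Cs-algebras},
Trans. Amer. Math. Soc. \textbf{359} (2007), 3999--4029.

\bibitem{Win11}
W.~Winter,
\emph{Strongly self-absorbing \Cs-algebras are $\Z$-stable},
J. Noncommut. Geom. \textbf{5} (2011), 253--264.

\bibitem{WZ09}
W.~Winter, J.~Zacharias,
\emph{Completely positive maps of order zero},
M\"unster J. Math. \textbf{2} (2009), 311--324.

\end{thebibliography}

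\end{document}
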